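\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\fh}{\widehat f_n}
\newcommand{\hh}{\widehat h}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Grenander estimator at zero]{The Grenander estimator at zero\\ for an arbitrary decreasing density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balabdaoui, Jankowski, Pavlides, Seregin and Wellner found the limit of the Grenander estimator when the distribution function $F_0$ is regularly varying at zero, on intervals holding a bounded number of observations. We remove both restrictions. For every decreasing density, the estimator on $[0,c]$ is within $C(F_0(c)+1/n)^{1/2}$ of its Poisson version in total variation, and this rate is optimal. Regular variation with positive index is necessary, as well as sufficient, for a limit law. We obtain the limit of the maximal relative error on growing and fixed intervals. Finally, for every density and interval we give a necessary and sufficient condition for this error to be of a prescribed order in probability.
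\end{abstract}
\maketitle

\section{Introduction and Main Results}

Consider independent observations $X_1,\ldots,X_n$ with a nonincreasing, right-continuous density $f_0$ on $(0,\infty)$. Write $F_0$ for the distribution function, $Q=F_0^{-1}$, and $\widehat F_n$ for the least concave majorant (LCM) of the empirical distribution function $\FF_n$. The Grenander estimator $\fh$ is taken to be the right derivative of $\widehat F_n$. Let $\NN$ be a standard Poisson process with arrival times $T_1,T_2,\ldots$, let $\hh_\gamma$ be the right derivative of the LCM of $t\mapsto\NN(t^\gamma)$, and put $Y_\gamma=\hh_\gamma(0)$.

Woodroofe and Sun \cite{WS} proved that $\fh(0)\to_d f_0(0+)Y_1$ when $f_0$ is bounded. Under smoothness assumptions, Kulikov and Lopuha\"a \cite{KL} found limit laws at points $cn^{-\alpha}$, and Durot, Kulikov and Lopuha\"a \cite{DKL} obtained a Gumbel law for the supremum error away from the endpoints. Unbounded densities were treated by Balabdaoui, Jankowski, Pavlides, Seregin and Wellner \cite{B}. For $0<c\le\infty$ define
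\[
R_n(c)=\sup_{0<x\le c}\frac{\fh(x)}{f_0(x)},\qquad
\EE_n(c)=\sup_{0<x\le c}\left|\frac{\fh(x)}{f_0(x)}-1\right|,
\]
where points with $f_0(x)=0$ are omitted. The three questions of \cite{B} concern
\begin{itemize}
\item[\bf Q1:] the growth of $\fh(0)$;
\item[\bf Q2:] the existence of a limit for rescaled processes $b_n\fh(a_n\,\cdot)$;
\item[\bf Q3:] the behavior of $\EE_n(c_n)$.
\end{itemize}
Theorem 1.1 of \cite{B} assumes Gnedenko's condition
\begin{equation}\label{RV}
\lim_{x\searrow0}F_0(\lambda x)/F_0(x)=\lambda^\gamma,\qquad\lambda>0,
\end{equation}
with $0<\gamma\le1$. For $nF_0(a_n)\to1$ it states that $na_n\fh(a_n\,\cdot)\Rightarrow\hh_\gamma$ in $D[0,\infty)$, and it gives a limit for $\EE_n(ca_n)$ with $c$ fixed. The interval $(0,ca_n]$ contains only $O_p(1)$ observations. We know of no later result on Q1--Q3 that lifts these restrictions.

Our first theorem makes no assumption on $f_0$. Let $\widetilde f_n$ be the right derivative of the LCM of $x\mapsto n^{-1}\NN(nF_0(x))$. Let $\Delta_n(c)$ be the total variation distance between the laws of the processes $\fh$ and $\widetilde f_n$ restricted to $[0,c]$. Throughout, $C$ denotes absolute constants.

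\begin{thm}\label{thm:TV}
(i) For every $f_0$, $n\ge1$ and $c\ge0$,
\[
\Delta_n(c)\le C\sqrt{F_0(c)+1/n}.
\]
(ii) For the uniform density, $\Delta_n(c)\ge C^{-1}\sqrt{c+1/n}$ for all $n\ge1$ and $0\le c\le1$.\\
(iii) For every $f_0$, $\Delta_n(c_n)\to0$ if and only if $c_n\to0$.
\end{thm}

The observations in $[0,c]$ are within $F_0(c)$ of a Poisson process in total variation; see \cite{BH,FR}. That bound does not transfer to $\fh$, whose values on $[0,c]$ depend on the whole sample, and (ii) shows that the square root is the true cost.

Under \eqref{RV} we obtain a stronger mode of convergence than in \cite{B}, and an answer to Q3 on intervals of every larger order. Put
\[
W_\gamma(c)=\sup_{0<t\le c}\frac{t^{1-\gamma}\hh_\gamma(t)}{\gamma},\qquad 0<c\le\infty .
\]
Note that $W_1(c)=Y_1$. We shall see that $Y_1\le W_\gamma(\infty)\le Y_1/\gamma$.

\begin{thm}\label{thm:limit}
Assume \eqref{RV} with $0<\gamma\le1$, and let $nF_0(a_n)\to1$.\\
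(i) On every compact interval, $na_n\fh(a_n\,\cdot)$ converges to $\hh_\gamma$ in total variation.\\
(ii) Let $c_n/a_n\to c\in(0,\infty]$. Suppose that $c_n\to0$, or that $f_0$ is positive and continuous on $(0,b)$ for some $b>\limsup c_n$. Then $R_n(c_n)\to_dW_\gamma(c)$, and
\[
\EE_n(c_n)\to_d\begin{cases}Y_1-1,&f_0(0+)<\infty,\\ \max\{1,W_\gamma(c)-1\},&f_0(0+)=\infty.\end{cases}
\]
\end{thm}

If $c_n/a_n\to0$, then $\fh=\fh(0)$ on $[0,c_n]$ with probability tending to one, so Q3 reduces to Q1.

\begin{rem}
When $\gamma=1$ and $f_0(0+)=\infty$, part (ii) corrects Theorem 1.1(ii) and Corollary 1.3(iii) in the arXiv version of \cite{B}, where the limit is given as $Y_1-1$. In this case $\fh(x)/f_0(x)\to0$ as $x\searrow0$, so $\EE_n(c_n)\ge1$ always, whereas $P(Y_1-1<1)=1/2$. In the other cases the two statements agree for finite $c$.
\end{rem}

The hypothesis of Theorem \ref{thm:limit} cannot be weakened for any of the three questions.

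\begin{thm}\label{thm:nec}
The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{RV} holds with some $\gamma\in(0,1]$.
\item[(b)] For some $b_n>0$ and $d_n$, $(\fh(0)-d_n)/b_n$ has a nondegenerate limit law.
\item[(c)] For some $a_n,b_n>0$, $b_n\fh(a_n\,\cdot)$ converges weakly in $D[0,\infty)$ to a process that is not almost surely zero.
\item[(d)] For every $s>0$, $\EE_n(Q(s/n))$ converges in distribution to a finite random variable.
\end{itemize}
\end{thm}

Orders of magnitude can still be determined when there is no limit law. For Q1 this is done by a finite-sample form of the bounds on $Y_\gamma$ in \cite[Remark 1.6]{B}.

\begin{prop}\label{prop:zero}
For every $f_0$, $n\ge1$ and $x>0$,
\begin{equation}\label{sandwich}
1-e^{-nF_0(x)}\le P\big(n\fh(0)>1/x\big)\le nF_0(x).
\end{equation}
If \eqref{RV} holds with $\gamma=0$, then $nF_0\big(1/(n\fh(0))\big)\to_dT_1$.
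\end{prop}

For Q3, set $f_0=\infty$ on $(-\infty,0]$ and define
\[
\Psi_n(c,y)=n\int_0^c\ \prod_{m=1}^\infty\min\left\{1,\ \frac{1}{yf_0(x)}\,f_0\Big(x-\frac{m}{nyf_0(x)}\Big)\right\}dF_0(x).
\]
Only finitely many factors differ from one. Since $R_n-1\le\EE_n\le\max\{1,R_n-1\}$, it is enough to study $R_n$.

\begin{thm}\label{thm:tail}
For every $f_0$, $n\ge1$, $0<c\le\infty$, $y>0$ and $B>1$,
\begin{align}
P\big(R_n(c)>2y\big)&\le\Psi_n(c,y)+\frac1{2y},\label{upper}\\
P\Big(R_n(c)\ge\frac y{24B}\Big)&\ge\Big(1-\frac1B\Big)\frac{\Psi_n(c,y)}{4+\Psi_n(c,y)}-e^{-n/6}.\label{lower}
\end{align}
Hence, for arbitrary sequences $c_n\in(0,\infty]$ and $y_n\ge1$,
\[
\EE_n(c_n)=O_p(y_n)\quad\text{if and only if}\quad\lim_{K\to\infty}\limsup_{n\to\infty}\Psi_n(c_n,Ky_n)=0 .
\]
\end{thm}

On a fixed interval, which may be the whole support, the criterion for boundedness takes a simple form.

\begin{cor}\label{cor:tight}
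Fix $0<c\le\infty$. Then $\EE_n(c)=O_p(1)$ if and only if there is $K\ge1$ such that
\begin{equation}\label{T}
P\Big(X_1\le c,\ f_0\Big(X_1-\frac h{f_0(X_1)}\Big)>Kf_0(X_1)\Big)\le Kh\qquad\text{for all }h>0.
\end{equation}
If \eqref{T} holds, then $P(R_n(c)>y)\le9K/y$ for all $n$ and $y>0$. If it holds for no $K$, then $\limsup_nP(R_n(c)>y)=1$ for every $y$.
\end{cor}

We have no closed form for the law of $W_\gamma(c)$ when $\gamma<1$, and we do not know whether convergence of $\EE_n(c)$ for a single fixed $c$ forces \eqref{RV}.

Section \ref{sec:contact} studies the points where an empirical process touches its LCM. Section \ref{sec:appl} treats mixtures and other examples. The results above are proved in Appendix A.

\section{Contact Points}\label{sec:contact}

A \emph{contact point} of a function on $[0,\infty)$ is a point at which it equals its LCM. Let $\GG_k$ be the empirical distribution function of $k$ uniform variables on $[0,1]$. We use two known results. By Daniels \cite{Da} and Pyke \cite{Py},
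\begin{equation}\label{daniels}
P\Big(\sup_{u>0}\GG_k(u)/u\ge y\Big)=P(Y_1\ge y)=1/y,\qquad y\ge1.
\end{equation}
Ford \cite[Theorem 1]{Fo} showed that, uniformly in $m\ge1$, $u>0$ and $w=u+v-m>0$,
\begin{equation}\label{ford}
P\big(m\GG_m(t)\le u+vt\text{ for }0\le t\le1\big)=1-e^{-2uw/m}+O\big((u+w)/m\big).
\end{equation}
This is at most $Cuw/m$ when $u,w\ge1$.

The first lemma is a standard localization. It allows contact points to be sought on the uniform scale.

\begin{lem}\label{lem:local}
Let $N'\le N$ be counting functions of subsets of $(0,\infty)$ with $N(t)=O(t)$. Let $H$ be continuous, nondecreasing and concave, with $H(0)=0$. If $H(x)$ is a contact point of $N$, and $N'=N$ on $[0,H(x)]$, then the LCMs of $N\circ H$ and $N'\circ H$ coincide on $[0,x]$.
\end{lem}

\begin{proof}
The LCM $\widehat N$ of $N$ is nondecreasing. So $\widehat N\circ H$ is a concave majorant of both functions, and it touches both at $x$. Thus $x$ is a contact point of both. To the left of a contact point $x$, the LCM equals the LCM of the restriction to $[0,x]$, because replacing the former by the latter on $[0,x]$ preserves concavity.
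\end{proof}

\begin{lem}\label{lem:contact}
For $k\ge1$ and $p\ge0$, the probability that $\GG_k$ has no contact point in $(p,1/2]$ is at most $C\sqrt{p+1/(k+1)}$.
\end{lem}

\begin{proof}
We may take $p\le1/8$. Let $\zeta$ and $\omega$ be the suprema of $|\GG_k(s)-s|$ over $[0,p]$ and over $[0,p]\cup[1/4,1]$, respectively.

On the event in question, the LCM is linear between contact points $s\le p$ and $t\in(1/2,1]$. Its slope there is at most $(\GG_k(t)-\GG_k(1/4))/(t-1/4)\le1+8\omega$. Hence $\GG_k(x)\le\GG_k(s)+(1+8\omega)(x-s)$ on $[p,1/4]$, and so
\begin{equation}\label{barrier}
\GG_k(x)-\GG_k(p)\le2\zeta+8\omega p+(1+8\omega)(x-p),\qquad p\le x\le1/4.
\end{equation}
Condition on the points outside $(p,1/4]$. This fixes $\zeta$, $\omega$ and the number $m$ of points inside, and those $m$ points are independent and uniform. Put
\[
u=1+k(2\zeta+8\omega p),\qquad v=k(1+8\omega)(1/4-p),\qquad w=u+v-m.
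\]
Taking $x=1/4$ shows that \eqref{barrier} requires $w\ge1$. Also $w\le1+6k\omega$, because $m\ge k(1/4-p-2\omega)$ and $\zeta\le\omega$. By \eqref{ford}, when $m\ge k/16$ the conditional probability of \eqref{barrier} is at most $Cu(1+k\omega)/k$.

Chebyshev's inequality gives $P(m<k/16)\le32/k$. Doob's inequality for the martingale $(\GG_k(s)-s)/(1-s)$ gives $E\zeta^2\le Cp/k$, and the Dvoretzky--Kiefer--Wolfowitz inequality gives $E\omega^2\le C/k$. By Cauchy--Schwarz, the required probability is at most $32/k+C(1+\sqrt{kp})/\sqrt k$.
\end{proof}

Next we express $R_n(c)$ through quantities that depend only on the sample to the left of a point. Let $X_{(1)}<\cdots<X_{(n)}$ be the order statistics, $X_{(0)}=0$, and
\[
D_k=\frac1{nf_0(X_{(k)})}\ \min_{0\le j<k}\frac{k-j}{X_{(k)}-X_{(j)}} .
\]

\begin{lem}\label{lem:slope}
Almost surely,
\[
R_n(c)=\max\Big\{\fh(c)/f_0(c),\ \max_{k:\,X_{(k)}\le c}D_k\Big\},
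\]
where the first term is read as $0$ if $c=\infty$ or $f_0(c)=0$. That term exceeds $y$ with probability at most $1/y$.
\end{lem}

\begin{proof}
Almost surely $f_0$ is continuous at every observation. Choosing for $X_{(j)}$ the last vertex of $\widehat F_n$ before $X_{(k)}$ shows that $\fh(X_{(k)}-)\ge f_0(X_{(k)})D_k$. Equality holds if $X_{(k)}$ is itself a vertex, since every chord ending there then has slope at least $\fh(X_{(k)}-)$. Between vertices $\fh/f_0$ is nondecreasing, and the formula follows.

Using the first vertex after $c$, and then the concavity of $F_0$, we get
\[
\frac{\fh(c)}{f_0(c)}\le\sup_{v>c}\frac{\FF_n(v)-\FF_n(c)}{(v-c)f_0(c)}\le\sup_{v>c}\frac{\FF_n(v)-\FF_n(c)}{F_0(v)-F_0(c)}.
\]
Apply \eqref{daniels} to the uniform variables $F_0(X_i)-F_0(c)$ modulo $1$.
\end{proof}

\section{Application to Mixtures and Other Examples}\label{sec:appl}

\subsection{Mixtures}
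Section 4 of \cite{B} considers densities $g$ on $(0,1)$ obtained by transforming two-component Gaussian or Subbotin location mixtures. For shape parameter $r>1$ they are continuous, positive and unbounded, and \cite{B} verifies \eqref{RV} with $\gamma=1$. Let $\widehat g_n$ be the Grenander estimator. For every fixed $c\in(0,1)$, Theorem \ref{thm:limit} gives $\EE_n(c)\to_d\max\{1,Y_1-1\}$ and
\[
P\big(g(x)\ge\alpha\,\widehat g_n(x)\text{ for all }0<x\le c\big)\to1-\alpha,\qquad0<\alpha<1 .
\]
So $\alpha\widehat g_n$ is an asymptotically exact lower confidence band that extends to the singularity. For the Lehmann mixture $g(x)=1-\eps+\eps\gamma x^{\gamma-1}$ with $\gamma<1$, the limit of $\EE_n(c)$ is $\max\{1,W_\gamma(\infty)-1\}$.

\subsection{Log-concave densities}
If $f_0$ is also log-concave, then $f_0\circ Q$ is concave and nonnegative. For $x=Q(u)$ with $2h<u<1-2h$, it follows that $f_0\le2f_0(x)$ on $[Q(u-2h),x]$. This interval has mass $2h$, so its length is at least $h/f_0(x)$. Thus \eqref{T} holds with $c=\infty$ and $K=4$. Since $R_n(\infty)\ge\sup\FF_n/F_0$ by integration, we obtain
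\[
1/y\le P\Big(\sup_x\fh(x)/f_0(x)>y\Big)\le36/y,\qquad n\ge1,\ y\ge1 .
\]

\subsection{Slow variation}
Suppose that $F_0(x)=(\log(1/x))^{-\nu}$ on a neighborhood of $(0,c]$, with $\nu>0$ and $c$ small. No affine normalization of $\fh(0)$ has a nondegenerate limit, but Proposition \ref{prop:zero} gives $n^{-1/\nu}\log\fh(0)\to_dT_1^{-1/\nu}$. For $X_{(k)}\le c$ we have $D_k\le k/(n\nu F_0(X_{(k)})^{1+1/\nu})$, with equality for $k=1$. By Lemma \ref{lem:slope} and \eqref{daniels}, $\EE_n(c)$ is of exact order $n^{1/\nu}$ in probability.

\section*{Appendix A: Proofs for Section 1}
\setcounter{section}{1}\setcounter{thm}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

Write $U_i=F_0(X_i)$. We use repeatedly that $F_0(\lambda x)\le\lambda F_0(x)$ for $\lambda\ge1$, and that $xf_0(x)\le F_0(x)$.

\begin{proof}[\bf Proof of Theorem \ref{thm:TV}]
(i) We compare two models for a point set in $[0,1]$: the sample $U_1,\ldots,U_n$, and a Poisson process of rate $n$. Let $N_v$ be the counting function of the points in $[0,v]$, and $K_v$ their number. Let $Z_v$ be the right derivative of the LCM of $N_v\circ F_0$, restricted to $[0,c]$. Then $Z_1$ is $n\fh$ in the first model and $n\widetilde f_n$ in the second.

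Given $K_v=k$, in both models the points in $[0,v]$ are independent and uniform. Put $p=F_0(c)$. If $N_v$ has a contact point $s\in(p,v/2]$, then $Q(s)>c$, and Lemma \ref{lem:local} gives $Z_w=Z_v$ for all $w\in[v/2,v]$. By Lemma \ref{lem:contact},
\begin{equation}\label{step}
P\big(Z_w\ne Z_v\text{ for some }w\in[v/2,v]\ \big|\ K_v=k\big)\le C\sqrt{p/v+1/(k+1)} .
\end{equation}
The two laws of $K_v$ are Binomial$(n,v)$ and Poisson$(nv)$. Their total variation distance is at most $v$ \cite{BH}, and each gives mass at most $4/(nv)$ to $\{k<nv/2\}$.

Let $\delta=\sqrt{p+1/n}$, which we may assume is at most $1$. Put $v_j=2^{-j}$ and choose $J$ with $\delta\le v_J<2\delta$. For a measurable set $A$ of paths,
\[
1_A(Z_1)=1_A(Z_{v_J})+\sum_{0\le j<J}\big\{1_A(Z_{v_j})-1_A(Z_{v_{j+1}})\big\}.
\]
The expectations of the first term in the two models differ by at most $v_J<2\delta$. The conditional expectation of the $j$th summand given $K_{v_j}=k$ is the same in both models. Its absolute value is at most $1$, and by \eqref{step} it is at most $C\delta/\sqrt{v_j}$ when $k\ge nv_j/2$. So the two expectations of this summand differ by at most $C\delta\sqrt{v_j}+8/(nv_j)$. Summing,
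\[
\Delta_n(c)\le C\delta+8/(n\delta)\le C\delta .
\]

(ii) By the switching relation \cite[Corollary 2.2]{B}, $\fh(c)\le1$ exactly when the first maximizer of $\FF_n(x)-x$ is at most $c$. This maximizer is uniform on $(0,1)$ \cite{BP}, so $P(\fh(c)\le1)=c$. Likewise, $\widetilde f_n(c)\le1$ exactly when the first maximizer of $\NN(t)-t$ on $[0,n]$ is at most $s=nc$.

Let $0=\sigma_0<\sigma_1<\cdots$ be the strict record times of $\NN(t)-t$. The events
\[
\{\sigma_i\le s,\text{ and there is no record in }(\sigma_i,\sigma_i+n]\},\qquad i\ge0,
\]
are disjoint, and each implies $\widetilde f_n(c)\le1$. Conditioning on $\NN(n)$ and using \eqref{daniels}, we find that $P(\NN(t)\le t\text{ for }t\le n)=E(1-\NN(n)/n)_+$. Each record exceeds the previous one by at most $1$, so at least $1+(\NN(s)-s)_+$ of the $\sigma_i$ lie in $[0,s]$. The strong Markov property now gives
\[
P(\widetilde f_n(c)\le1)\ge\big\{1+E(\NN(s)-s)_+\big\}\,\frac{E(n-\NN(n))_+}{n}\ge\kappa\sqrt{c+1/n}
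\]
for an absolute constant $\kappa\in(0,1)$. Here we used $E(\NN(t)-t)_+=E(t-\NN(t))_+\ge\sqrt t/C$ for $t\ge1$. Thus $\Delta_n(c)\ge(\kappa/2)\sqrt{c+1/n}$ for $c\le\kappa^2/4$. Larger $c$ are covered because $\Delta_n$ is nondecreasing.

(iii) By (i) and monotonicity, it suffices to show that $\liminf\Delta_n(c)>0$ for fixed $c>0$. Let $M_n$ be Poisson$(n)$ and independent of $X_1,X_2,\ldots$. Then $\int_0^c\widetilde f_n$ has the law of $(M_n/n)\widehat F_{M_n}(c)$.

Taking the LCM is a contraction in the supremum norm. Hence $\xi_n=\sqrt n(\widehat F_n(c)-F_0(c))$ is tight. Also $\|\widehat F_{M_n}-\widehat F_n\|_\infty\le\|\FF_{M_n}-\FF_n\|_\infty=o_p(n^{-1/2})$, since $M_n-n=O_p(\sqrt n)$. Therefore
\[
\sqrt n\big\{(M_n/n)\widehat F_{M_n}(c)-F_0(c)\big\}=\xi_n+F_0(c)(M_n-n)/\sqrt n+o_p(1).
\]
Along any subsequence on which $\xi_n\to_d\xi$, this converges in law to $\xi+F_0(c)Z$, with $Z$ standard normal and independent of $\xi$. The two limit laws differ, as their characteristic functions show near zero. So no subsequence of $\Delta_n(c)$ tends to zero.
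\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:limit}]
(i) Fix $c<K<\infty$. By Theorem \ref{thm:TV} we may work with $\widetilde f_n$. Sum \eqref{step} over the dyadic values $v_j>w$, and use Jensen's inequality together with $E(K_v+1)^{-1}\le1/(nv)$. This gives
\[
P(Z_w\ne Z_1)\le C\sqrt{(p+1/n)/w}.
\]
Take $p=F_0(ca_n)$ and $w=F_0(Ka_n)$. We see that deleting the points beyond $Ka_n$ changes $\widetilde f_n$ on $[0,ca_n]$ with probability at most $C\sqrt{(c^\gamma+1)/K^\gamma}+o(1)$.

For the limit process, the maximizer of $\NN(t)-at$ exists for $a>1$ and is a contact point of $\NN$. It tends to infinity as $a\searrow1$, because $\sup_t(\NN(t)-t)=\infty$. In particular $\hh_1>1$ everywhere. By Lemma \ref{lem:local}, almost surely $\hh_\gamma$ on $[0,c]$ is unchanged by deleting the points beyond $K$, once $K$ is large.

Finally, the concave functions $nF_0(a_nt)$ converge to $t^\gamma$, so
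\begin{equation}\label{dens}
na_nf_0(a_nt)\to\gamma t^{\gamma-1},\qquad t>0.
\end{equation}
By Scheff\'e's lemma this convergence holds in $L_1[0,K]$. Hence the Poisson processes on $[0,K]$ with these intensities converge in total variation. Let $n\to\infty$ and then $K\to\infty$.

(ii) First let $c<\infty$. By (i) we can couple the processes so that, with probability tending to one,
\[
\fh(a_nt)/f_0(a_nt)=\hh_\gamma(t)g_n(t)\quad\text{on }(0,c+1],\qquad g_n(t)=1/(na_nf_0(a_nt)).
\]
The functions $g_n$ are nondecreasing, so by \eqref{dens} they converge to $t^{1-\gamma}/\gamma$ uniformly on compact subsets of $(0,\infty)$. Since $\hh_\gamma$ is constant on $[0,T_1^{1/\gamma})$, a neighborhood of zero can be removed without changing the supremum of $\hh_\gamma g_n$. Also $\hh_\gamma$ is almost surely continuous at $c$. Thus $R_n(c_n)\to_dW_\gamma(c)$.

If $f_0(0+)=\infty$, then $\EE_n(c_n)=\max\{1,R_n(c_n)-1\}$ exactly. Otherwise $\gamma=1$ and $g_n\to1$ uniformly on $(0,c+1]$. Since $\hh_1>1$, we then get $\EE_n(c_n)\to_dY_1-1$.

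Now let $c=\infty$. Integrating $\hh_\gamma(t)\le W_\gamma(\infty)\gamma t^{\gamma-1}$ gives $W_\gamma(\infty)\ge Y_1>1$. Since $Y_1t^\gamma$ is a concave majorant of $\NN(t^\gamma)$, we have $t\hh_\gamma(t)\le Y_1t^\gamma$, and so $W_\gamma(\infty)\le Y_1/\gamma$. As $W_\gamma(K)\nearrow W_\gamma(\infty)$, it remains to prove that for each $\eps>0$,
\begin{equation}\label{bulk}
\lim_{K\to\infty}\limsup_{n\to\infty}P\Big(\sup_{Ka_n\le x\le c_n}|\fh(x)/f_0(x)-1|>\eps\Big)=0 .
\end{equation}
We use a ratio bound of the type studied in \cite{We}. Let $0<\eta<1$ and $0<s<n$. The process $\GG_n(u)/u$ is a reverse martingale with variance at most $1/(nu)$. So with probability at least $1-1/(s\eta^2)$ we have $|\FF_n-F_0|\le\eta F_0$ wherever $F_0\ge s/n$. On this event $|\FF_n-F_0|\le\eta F_0+2s/n$ everywhere. The same bound holds for $\widehat F_n$, because $(1+\eta)F_0+2s/n$ is concave.

Suppose that $K^\gamma>s/\eta$, that $n$ is large, and that $x\ge Ka_n$. Then $s/n\le\eta F_0(x)$, so $|\widehat F_n-F_0|\le4\eta F_0(x)$ on $[0,2x]$. Comparing $\fh(x)$ with chords of $\widehat F_n$, we obtain for $0<\theta<1$
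\[
f_0((1+\theta)x)-\frac{8\eta F_0(x)}{\theta x}\le\fh(x)\le f_0((1-\theta)x)+\frac{8\eta F_0(x)}{\theta x}.
\]
By the monotone density theorem \cite{BGT}, $xf_0(x)/F_0(x)\to\gamma$ and $f_0(\lambda x)/f_0(x)\to\lambda^{\gamma-1}$ as $x\searrow0$. Under either assumption on $c_n$, it follows that $F_0(x)/(xf_0(x))$ is bounded on $(0,c_n]$ uniformly in large $n$, and that
\[
\lim_{\theta\searrow0}\limsup_n\sup_{x\le c_n}|f_0((1\pm\theta)x)/f_0(x)-1|=0.
\]
Choosing $\theta$, $\eta$, $s$ and $K$ in this order proves \eqref{bulk}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:zero}]
We have $\{n\fh(0)>1/x\}=\bigcup_k\{X_{(k)}<kx\}$. The term $k=1$ gives the lower bound. Since $X_{(k)}<kx$ implies $U_{(k)}\le kF_0(x)$, the upper bound follows from \eqref{daniels}.

For an integer $K\ge1$, the terms $k\le K$ imply $X_{(1)}<Kx$, and each term $k>K$ implies $U_{(k)}\le kF_0(Kx)/K$. So the probability is also at most $1-(1-F_0(Kx))^n+nF_0(Kx)/K$. If $\gamma=0$ and $x=Q(s/n)$, this tends to $1-e^{-s}+s/K$. Let $K\to\infty$.
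\end{proof}

The proof of Theorem \ref{thm:nec} rests on the fact that the two bounds in \eqref{sandwich} are asymptotically equal when they are small. It uses the following variant of the sequential criteria for regular variation in \cite[Section 1.9]{BGT}.

\begin{lem}\label{lem:taub}
Suppose that for all $\lambda>1$ and $\eps>0$ there are $z_n>0$ such that
\[
0<\limsup_n nF_0(lz_n)\le(1+\eps)\liminf_n nF_0(lz_n)<\infty\qquad\text{for }l=1\text{ and }l=\lambda .
\]
Then \eqref{RV} holds with some $\gamma\in[0,1]$.
\end{lem}

\begin{proof}
Necessarily $z_n\to0$. For small $z$, let $n$ be the largest index with $z_n\ge z$. Then $n\to\infty$ as $z\searrow0$, and
\[
\frac{F_0(\lambda z_{n+1})}{F_0(z_n)}\le\frac{F_0(\lambda z)}{F_0(z)}\le\frac{F_0(\lambda z_n)}{F_0(z_{n+1})}.
\]
So the upper limit of the middle ratio is at most $(1+\eps)^2$ times its lower limit. Since $\eps$ is arbitrary, the ratio has a limit in $[1,\lambda]$. The limit is monotone and multiplicative in $\lambda$, hence of the form $\lambda^\gamma$.
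\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:nec}]
Theorem \ref{thm:limit} shows that (a) implies (c) and (d), since under (a) we have $Q(s/n)/a_n\to s^{1/\gamma}$.

\emph{(c) implies (b).} The limit process is nonnegative and nonincreasing, so $b_n\fh(0)$ has a limit that is not almost surely zero. Suppose this limit were a constant $y>0$. With $z_n=b_n/(2ny)$, \eqref{sandwich} would give $nF_0(z_n)\to0$ and $\liminf nF_0(4z_n)\ge1$, contradicting concavity.

\emph{(b) implies (a).} After changing $b_n$ and $d_n$, we may assume that $(n\fh(0)-d_n)/b_n\to_dY$, and that $S(y)=P(Y>y)$ is continuous at $0$ with $0<S(0)<1$. Then $d_n>0$ eventually. Put $x_n(y)=1/(d_n+b_ny)$. At continuity points $y\ge0$ of $S$, \eqref{sandwich} gives
\[
S(y)\le\liminf nF_0(x_n(y))\le\limsup nF_0(x_n(y))\le-\log(1-S(y)).
\]
By concavity, $F_0(x_n(y))\ge F_0(x_n(0))\,d_n/(d_n+b_ny)$. If $d_n/b_n$ were unbounded, we would get $-\log(1-S(y))\ge S(0)$ for arbitrarily large $y$, which is impossible. So $d_n\le Ab_n$ for some constant $A$. A second use of concavity gives, at continuity points $y>0$,
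\begin{equation}\label{pinch}
S(y)\le\liminf nF_0\Big(\frac1{b_ny}\Big)\le\limsup nF_0\Big(\frac1{b_ny}\Big)\le-\Big(1+\frac Ay\Big)\log(1-S(y)).
\end{equation}
There is a continuity point $y_1>0$ with $S(y_1)>0$. By concavity, $\liminf nF_0(1/(b_ny))>0$ for all $y>0$, so \eqref{pinch} forces $S(y)>0$ for all $y$. The ratio of the outer terms of \eqref{pinch} tends to one as $y\to\infty$. Hence Lemma \ref{lem:taub} applies with $z_n=1/(\lambda b_ny)$, where $y$ is large and both $y$ and $\lambda y$ are continuity points. If $\gamma$ were $0$, the last term of \eqref{pinch} would be at least $S(y_1)$ for arbitrarily large $y$. So $\gamma>0$.

\emph{(d) implies (a).} Put $c_n=Q(s/n)$. For $y\ge2$ the events $\{\EE_n(c_n)>y-1\}$ and $\{R_n(c_n)>y\}$ coincide. So $S_s(y)=\lim_nP(R_n(c_n)>y)$ exists for all but countably many $y>2$.

We claim that for $y<1/s$, almost surely,
\[
\{R_n(c_n)>y\}=\{\fh(0)>yf_0(c_n)\}\supset\{X_{(1)}\le c_n\}.
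\]
Indeed, $R_n(c_n)\le\fh(0)/f_0(c_n)$, with equality if $X_{(1)}>c_n$. If $X_{(1)}\le c_n$, then Lemma \ref{lem:slope} gives $R_n(c_n)\ge D_1\ge1/(nU_{(1)})\ge1/s>y$. This proves the claim.

It follows that $S_s(y)\ge1-e^{-s}>0$. Moreover, by \eqref{sandwich}, all limit points of $nF_0(1/(nyf_0(c_n)))$ lie between $S_s(y)$ and $-\log(1-S_s(y))$.

Since $R_n(Q(1/n))$ is tight, we can choose $y_0>2$ so that $S_s(y)$ is as small as we like for all $s\le1$ and $y\ge y_0$. Take $s<1/(2\lambda y_0)$, and take $y\in(y_0,2y_0)$ such that $S_s(y)$ and $S_s(\lambda y)$ exist. Lemma \ref{lem:taub} then applies with $z_n=1/(\lambda nyf_0(c_n))$.

If $\gamma$ were $0$, then $xf_0(x)\le2(F_0(x)-F_0(x/2))=o(F_0(x))$, so $D_1\to_p\infty$. Since $P(X_{(1)}\le Q(1/n))\to1-e^{-1}$, this contradicts the tightness of $R_n(Q(1/n))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tail}]
For $x$ with $f_0(x)>0$ write
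\[
a=yf_0(x),\qquad\ell=1/(na),\qquad\delta_m=f_0(x-m\ell)/a .
\]
The $\delta_m$ are positive and nondecreasing. If $M$ is the number of $m\ge1$ with $\delta_m<1$, then $x-M\ell>0$, and the integrand of $\Psi_n(c,y)$ is $\prod_{m\le M}\delta_m$.

\emph{Upper bound.} Condition on $X_1=x$, and let $k$ be the rank of $X_1$. For $m\le M$, let $n_m$ count the other observations in $(x-m\ell,x-(m-1)\ell]$. This cell has probability at most $\delta_m/n$. With $r=n_1+\cdots+n_m$ we have $X_{(k-r-1)}\le x-m\ell$. So $D_k>2y$ implies $r+1>2m$, that is, $n_1+\cdots+n_m\ge2m$, for every $m\le M$.

The weights $\theta_m=\log(1/\delta_m)$, $m\le M$, are positive and nonincreasing. Summation by parts therefore shows that $D_k>2y$ implies $\sum\theta_mn_m\ge2\sum\theta_m$. On the other hand, the multinomial generating function satisfies
\[
E\exp\Big(\sum\theta_mn_m\Big)\le\exp\Big(\sum\delta_m(e^{\theta_m}-1)\Big)=\exp\Big(\sum(1-\delta_m)\Big)\le\exp\Big(\sum\theta_m\Big).
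\]
By Markov's inequality, $D_k>2y$ has conditional probability at most $\prod_{m\le M}\delta_m$. A union bound over the observations, together with Lemma \ref{lem:slope}, gives \eqref{upper}.

\emph{Lower bound.} Let $\Pi$ consist of the first $M'$ terms of $X_1,X_2,\ldots$, where $M'$ is an independent Poisson$(n/2)$ variable. Then $\Pi$ is a Poisson process with mean measure $\mu=(n/2)\,dF_0$. It is contained in the sample except with probability $P(M'>n)\le e^{-n/6}$. We write $\Pi I$ for the number of its points in an interval $I$. We use the Mecke formula and the Harris inequality for Poisson processes \cite[Theorems 4.1 and 20.4]{LP}; the latter says that two decreasing events are nonnegatively correlated.

By Lemma \ref{lem:slope}, it suffices to find, with probability at least $(1-1/B)\Psi_n/(4+\Psi_n)$, a point $x\le c$ of $\Pi$ such that
\begin{equation}\label{goal}
x-w\le24B\ell\;\Pi(w,x]\qquad\text{for all }0\le w<x .
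\end{equation}
Indeed, \eqref{goal} persists when points are added, and it gives $D_k\ge y/(24B)$ for $X_{(k)}=x$.

\emph{Step 1: good points.} Put
\[
z(x)=\min\big\{x,\ \inf\{w>0:f_0(w)<a/8\}\big\}.
\]
This is nondecreasing in $x$. We have $f_0\ge a/8$ on $(0,z(x))$ and $f_0<a/8$ on $(z(x),x]$. Consider the cells $I_m=(x-4(m+1)\ell,\,x-4m\ell]$, $m\ge1$. Call $x\le c$ \emph{good} if each cell contained in $(z(x),x)$ holds a point of $\Pi$. This is an increasing event, determined by $\Pi$ on $(z(x),x)$.

For each such cell, $\delta_m<1/8$ and $\mu(I_m)\ge2\delta_m$. The cell is therefore occupied with probability at least $1-e^{-2\delta_m}\ge\delta_m$. So the expected number $\Lambda$ of good points of $\Pi$ is at least $\Psi_n(c,y)/2$.

A good point $x$ of $\Pi$ satisfies
\begin{equation}\label{packed}
x-w\le8\ell\;\Pi(w,x]\qquad\text{for }z(x)\le w<x .
\end{equation}
Otherwise, with $r=\Pi(w,x]\ge1$, the cells $I_1,\ldots,I_r$ would lie in $(w,x)$, and $(w,x]$ would contain at least $r+1$ points.

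\emph{Step 2: existence of a good point.} Let $\pi$ be the probability that $\Pi$ has a good point. For fixed $x$ define the events
\begin{align*}
A_x&=\{\Pi(x,x']<2\mu(x,x']\text{ for all points }x'>x\text{ of }\Pi\},\\
A'_x&=\{\Pi\text{ has no good point }x'\text{ with }z(x')>x\}.
\end{align*}
Both are decreasing and depend only on $\Pi$ on $(x,\infty)$. A time change and \eqref{daniels} give $P(A_x)\ge1/2$, and clearly $P(A'_x)\ge1-\pi$. By the Harris inequality, $P(A_x\cap A'_x)\ge(1-\pi)/2$.

On $A_x\cap A'_x$, the configuration $\Pi\cup\{x\}$ has no good point $x'>x$. The case $z(x')>x$ is excluded by $A'_x$. If $z(x')\le x$, let $a'$ and $\ell'$ be the quantities belonging to $x'$. Then \eqref{packed} gives
\[
\mu(x,x']\le\frac n2\cdot\frac{a'}8\cdot8\ell'\,\Pi(x,x']=\frac12\,\Pi(x,x'],
\]
which is excluded by $A_x$.

Whether $x$ is good is independent of $A_x\cap A'_x$. Applying the Mecke formula to the last good point, we get $\pi\ge\Lambda(1-\pi)/2$. Hence
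\[
\pi\ge\frac{\Lambda}{2+\Lambda}\ge\frac{\Psi_n(c,y)}{4+\Psi_n(c,y)}.
\]

\emph{Step 3: the points to the left of $z=z(x)$.} Since $z(\cdot)$ is nondecreasing, the event that $x$ is the last good point of $\Pi\cup\{x\}$ depends only on $\Pi$ on $(z,\infty)$. It is therefore independent of the event
\begin{equation}\label{left}
z-w\le16B\ell\,\{\Pi(w,z)+1\}\qquad\text{for all }0\le w<z .
\end{equation}
On $(0,z)$ the intensity of $\Pi$ is at least $1/(16\ell)$. Reading $\Pi$ leftwards from $z$ and changing time, we see that \eqref{left} has probability at least $P(T_r\le Br\text{ for all }r\ge1)$. This is at least $1-1/B$, because $T_r/r$ is a reverse martingale with mean one.

By the Mecke formula again, with probability at least $(1-1/B)\pi$ the last good point $x$ exists and satisfies \eqref{left}. For $w<z$, both $\Pi(z,x]$ and $\Pi(w,z)+1$ are at most $\Pi(w,x]$. So \eqref{packed} and \eqref{left} imply \eqref{goal}, and \eqref{lower} is proved.

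The last assertion of the theorem follows from \eqref{upper} and \eqref{lower} with $y=Ky_n$ and $B=2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:tight}]
Let $A(h,K)$ be the set of $x\in(0,c]$ with $f_0(x)>0$ and $f_0(x-h/f_0(x))>Kf_0(x)$.

Suppose that \eqref{T} holds, and let $y\ge2K$. For each $x$ there is a least $m\ge1$ with $x\in A(m/(ny),K)$. The first $m-1$ factors in the integrand of $\Psi_n(c,y)$ are then at most $K/y\le1/2$. Therefore
\[
\Psi_n(c,y)\le n\sum_{m\ge1}2^{1-m}\,\frac{Km}{ny}=\frac{4K}y .
\]
By \eqref{upper}, $P(R_n(c)>y)\le(8K+1)/y\le9K/y$ for $y\ge4K$. For smaller $y$ the bound is trivial.

Now suppose that \eqref{T} holds for no $K$, and fix $y\ge1$. For each $K>y$ choose $h$ with $P(X_1\in A(h,K))>Kh$; then $h<1/K$. Put $n=\lfloor1/(yh)\rfloor$, which tends to infinity with $K$. Since $1/(ny)\ge h$, every factor of the integrand equals one on $A(h,K)$. So $\Psi_n(c,y)\ge nKh\ge K/(2y)$, and hence $\limsup_n\Psi_n(c,y)=\infty$. By \eqref{lower},
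\[
\limsup_nP\big(R_n(c)\ge y/(24B)\big)\ge1-1/B
\]
for all $y\ge1$ and $B>1$, which gives the last assertion.
\end{proof}

\end{document}
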